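# Wall crossing and the unipotent contribution to the trace formula in characteristic $p>0$

Claude

*Autonomous unpublished manuscript*

**Résumé.** Lemaire a montré que, sur un corps de fonctions, le terme unipotent de la formule des traces se découpe suivant les orbites géométriques en intégrales absolument convergentes. On en donne une preuve courte, en déplaçant le paramètre de troncature le long d'une coracine simple à la fois.

**Abstract.** Lemaire proved that, over a function field, the unipotent term of the trace formula splits along geometric orbits into absolutely convergent integrals. These are polynomial-exponential in the truncation parameter $T$ and asymptotic to the naively truncated integrals. We give a short proof for all $p$. It moves $T$ along one simple coroot at a time, so that only one maximal parabolic subgroup has to be examined at each step. It also gives convergence for every $T$ and an explicit error term.

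*Classification:* 11F72, 20G35. *Keywords:* trace formula, unipotent orbit, truncation.

*Contents.* 1. Introduction. 2. The modified kernel $k^T_\phi$. 3. Decomposition along the unipotent orbits.

## 1. Introduction

### 1.1. The problem and its history

Throughout, $F$ is a global field with constant field $\mathbb F_q$, $\mathbb A$ is its ring of adeles, and $G$ is a connected reductive $F$-group. No condition is put on the characteristic $p$. Labesse and Lemaire [LL] established the trace formula for $G$ with a coarse geometric side. One of its terms is the integral of a modified kernel $k^T_{\rm unip}$. The first step towards a fine expansion is to share this integral out among the geometric unipotent orbits.

Over number fields, Arthur [A3] did this indirectly, through the asymptotics of truncated integrals. Hoffmann [H] gave each orbit its own modified kernel, built from Lusztig–Spaltenstein induction [LS], and conjectured that it is integrable. For Lie algebras this was proved by Chaudouard and Laumon [CL] (for $\mathrm{GL}_n$ over a function field, with a special test function) and by Chaudouard [C] (over number fields). Finis and Lapid [FL] treated groups over number fields, with a much larger space of test functions; see also [W] on the twisted trace formula.

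The case of groups over function fields is the main theorem of Lemaire's paper [Le], on which Ladny's recent local–global expansion [La] relies. We give a simpler proof of that theorem.

### 1.2. The theorem

The usual notation is recalled in 2.1. Let $\mathfrak U\subset G(\overline F)$ be the unipotent variety. It is a finite union of orbits [Lu]. Let $\mathfrak U_F$ be the set of elements of $G(F)$ that lie in the unipotent radical of an $F$-parabolic subgroup.

Let $P=M_PU_P$ be a standard parabolic subgroup and $\mu\in M_P(\overline F)$ a unipotent element. Exactly one orbit meets the irreducible variety $\mu U_P$ in a dense open subset. This is the induced orbit $\mathrm{Ind}_P(\mu)$ of [LS]. For an orbit $\mathcal O\subset\mathfrak U$ and $f\in C_c^\infty(G(\mathbb A))$, put

$$k_{P,\mathcal O}(x)=\sum_{\substack{\mu\in\mathfrak U_F^{M_P}\\ \mathrm{Ind}_P(\mu)=\mathcal O}}\int_{U_P(\mathbb A)}f(x^{-1}\mu ux)\,du,$$

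$$k^T_{\mathcal O}(x)=\sum_P\epsilon_P\sum_{\xi\in P(F)\backslash G(F)}\hat\tau_P(\mathbf H(\xi x)-T)\,k_{P,\mathcal O}(\xi x).$$

Of the two expressions for $k_{P,\mathcal O}$ displayed in [Le], this is the one used in the proofs there. Its sum over $\mathcal O$ is $k_{P,\rm unip}$.

**Theorem 1.2.1** (Lemaire [Le, 1.7.1 and 5.3.1–5.3.4]). *There is $c_0>0$, depending on $f$, with the following properties.*

*(i) If $d(T)\ge c_0$, then $\sum_{\mathcal O}\int_{\overline{\mathbf X}_G}|k^T_{\mathcal O}(x)|\,dx<\infty$.*

*(ii) For each $\mathcal O$, the function $T\mapsto\int_{\overline{\mathbf X}_G}k^T_{\mathcal O}(x)\,dx$ defines an element of $\mathrm{PolExp}$.*

*(iii) For each $\varepsilon>0$ there are $c,\varepsilon'>0$ such that, when $d(T)\ge\max(c_0,\varepsilon\|T\|)$,*
$$\int_{\overline{\mathbf X}_G}\big|k^T_{\mathcal O}(x)-F^G(x,T)\,k_{G,\mathcal O}(x)\big|\,dx\le c\,q^{-\varepsilon'\|T\|}.$$

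We shall obtain (i) for all $T$. In (iii) we shall obtain the bound $C(1+\|T\|)^{r-1}q^{-d(T)}$, where $r$ is the semisimple $F$-rank, under the sole condition $d(T)\ge c_0$.

### 1.3. Comparison with earlier proofs

The proof in [Le], modelled on [CL] and [C], keeps $T$ fixed. Following [A1], it rewrites the kernel with the functions $\sigma_Q^R$. It then partitions a second time, which leads to triples $Q_1\subset Q\subsetneq R$, and pairs off the parabolic subgroups between $Q$ and $R$. Next come Poisson summation, a pointwise bound for the full kernel, and an estimate for lattice sums over unbounded polyhedra. Assertion (ii) is a separate computation.

None of these steps occurs below. Let $E^T$ be the difference in (iii). For fixed $x$, it vanishes once $T$ is far enough out. So $E^T$ is the telescoping sum of its increments along a path to infinity whose steps are simple coroots.

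One such increment involves a single maximal parabolic subgroup $S=MU$. It is the sum of the error term for $M$, which is known by induction, and of $k_S-k_G$ on a compact set. For the latter a *relative* estimate suffices, because the induction also bounds the mass of $k_S$. The same increment formula gives (i) and (ii).

I have not found this arrangement in the literature, but its ingredients have known origins.

- The increment formula is an elementary one-wall form of Arthur's formula for the variation of $T$ [A2, §2]. That formula is normally applied after convergence has been proved.
- Obtaining asymptotics by summing increments in $T$ is a device that Arthur uses for the local trace formula [A4].
- The saving in the estimate comes from the fact that the non-induced elements lie in a proper subvariety of bounded degree. This is the key idea of [CL, 5.3.1], used again in [C], [FL] and [Le].
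- Sums over $U(F)$ equal integrals far in the cusp for the same reason that automorphic forms equal their constant terms there [MW, I.2.7].

### 1.4. Organisation

Section 2 contains the formal identities. Section 3 contains the one estimate and the induction. We use no statement from [Le]. The inputs are classical reduction theory (stated in 2.1), basic structure theory [B], the finiteness of the set of unipotent orbits, the Riemann–Roch theorem and the Schwartz–Zippel lemma.

## 2. The modified kernel $k^T_\phi$

### 2.1. Notation and background

*§1. Roots.* Fix a minimal $F$-parabolic subgroup $P_0=M_0U_0$, with maximal split torus $A_0\subset M_0$. Fix an $M_0$-admissible maximal compact subgroup $K$ of $G(\mathbb A)$. Let $\mathbf H:G(\mathbb A)\to\mathfrak a_0$ be the Iwasawa height, with logarithms to base $q$.

Let $\Delta$ be the set of simple roots and $r=|\Delta|$. Let $(\varpi_\beta)$ be the linear forms on $\mathfrak a_0/\mathfrak a_G$ dual to the simple coroots $(\beta^\vee)$. Put $d(T)=\min_{\beta\in\Delta}\beta(T)$, which is $+\infty$ if $r=0$.

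The letter $P$ denotes a standard parabolic subgroup, and $\Delta^P$ is the set of simple roots of $M_P$. We put $\epsilon_P=(-1)^{|\Delta\smallsetminus\Delta^P|}$. The function $\hat\tau_P$ is the characteristic function of the set where $\varpi_\beta>0$ for all $\beta\in\Delta\smallsetminus\Delta^P$.

A superscript $M$ indicates the corresponding object for a standard Levi subgroup $M$, formed with $P_0\cap M$ and $K\cap M(\mathbb A)$.

A function on $\mathfrak a_{0,\mathbb Q}$ belongs to $\mathrm{PolExp}$ [LL, 1.7] if its restriction to each lattice is a finite sum of polynomials multiplied by unitary characters.

*§2. Measures.* Unipotent radicals carry their Tamagawa measures, and $\mathrm{vol}(\mathbb A/F)=\mathrm{vol}(K)=1$. Let $A_G$ be the maximal split central torus of $G$, and put
$$\overline{\mathbf X}_G=A_G(\mathbb A)G(F)\backslash G(\mathbb A).$$
Let $\mathbf H_G$ be the projection of $\mathbf H$ to $\mathfrak a_G$. Its image $\mathcal A_G$ is a lattice, in which $\mathcal B_G=\mathbf H_G(A_G(\mathbb A))$ has finite index.

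For $Z\in\mathcal A_G$, let $\mathbf X_G(Z)$ be the fibre of $\mathbf H_G$ over $Z$ in $G(F)\backslash G(\mathbb A)$. If $\Psi$ is a function on $\overline{\mathbf X}_G$, its integral over $\mathbf X_G(Z)$ depends only on $Z$ modulo $\mathcal B_G$. With the usual normalisation,
$$\int_{\overline{\mathbf X}_G}\Psi=\sum_{Z\in\mathcal A_G/\mathcal B_G}\int_{\mathbf X_G(Z)}\Psi .$$
We write $\|\Psi\|_G=\int_{\overline{\mathbf X}_G}|\Psi|$.

*§3. Reduction theory.* Let $F^G(\cdot,T)$ be Arthur's characteristic function of the image of a truncated Siegel set, written $F^G_{P_0}(\cdot,T)$ in [LL]. We use the following facts, where $c_G>0$ is a constant independent of $T$. See [LL, ch. 3], which adapts [LW, ch. 3] to function fields.

**(R1)** The quotients $U_0(F)\backslash U_0(\mathbb A)$ and $\overline{\mathbf X}_{M_0}$ are compact.

**(R2)** Given $x$, $T$ and $P$, only finitely many $\xi\in P(F)\backslash G(F)$ satisfy $\hat\tau_P(\mathbf H(\xi x)-T)=1$.

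**(R3)** If $d(T)\ge c_G$, then $F^G(\cdot,T)$ has compact support in $\overline{\mathbf X}_G$. If moreover $F^G(x,T)=1$, there is $\gamma\in G(F)$ such that
$$\beta(\mathbf H(\gamma x))\ge-c_G\quad\text{and}\quad\varpi_\beta(\mathbf H(\gamma x)-T)\le0\qquad(\beta\in\Delta).$$

**(R4)** If $d(T)\ge c_G$, then
$$F^G(x,T)=\sum_P\epsilon_P\sum_{\xi\in P(F)\backslash G(F)}\hat\tau_P(\mathbf H(\xi x)-T).$$

Fact (R3) comes from the definition of $F^G$. For (R4), as in [A3, §2], insert Arthur's partition
$$\sum_{Q\subset P}\ \sum_{\eta\in Q(F)\backslash P(F)}F^Q(\eta y,T)\,\tau_Q^P(\mathbf H(\eta y)-T)=1$$
([LW, 3.6.3], [LL, 3.4]) into the right side, with $y=\xi x$. Then apply Langlands' identity $\sum_{P\supset Q}\epsilon_P\tau_Q^P\hat\tau_P=0$, valid for $Q\ne G$.

### 2.2. Class functions

It is convenient to replace $\mathcal O$ by a *class function*, that is, a $G(\overline F)$-invariant map $\phi:\mathfrak U\to\mathbb C$. For $\mu\in\mathfrak U^{M_P}$, let $\phi_P(\mu)$ be the value of $\phi$ on $\mathrm{Ind}_P(\mu)$. This is the generic value of $\phi$ on $\mu U_P$, and $\phi_P$ is a class function for $M_P$.

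If $P\subset S=MU$, a dense open subset of $\mu U_P$ meets $\mu'U$ in a dense open subset for generic $\mu'\in\mu U_{P\cap M}$. This gives the transitivity of induction:
$$(\phi_S)_{P\cap M}=\phi_P.\tag{1}$$
Put
$$k_{P,\phi}(f;x)=\sum_{\mu\in\mathfrak U_F^{M_P}}\phi_P(\mu)\int_{U_P(\mathbb A)}f(x^{-1}\mu ux)\,du .$$
This function is left invariant under $A_G(\mathbb A)M_P(F)U_P(\mathbb A)$ and right invariant under an open subgroup. We omit $f$ when it is clear. If $\phi$ is the characteristic function of $\mathcal O$, then $k_{P,\phi}=k_{P,\mathcal O}$.

For any family $\psi=(\psi_P)$ of functions on the spaces $P(F)\backslash G(\mathbb A)$, put
$$\psi^T(x)=\sum_P\epsilon_P\sum_{\xi\in P(F)\backslash G(F)}\hat\tau_P(\mathbf H(\xi x)-T)\,\psi_P(\xi x).$$
The family $(k_{P,\phi})$ gives $k^T_\phi$. By (R4), the constant family $\mathbf 1$ gives $\mathbf 1^T=F^G(\cdot,T)$ when $d(T)\ge c_G$.

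### 2.3. Crossing a wall

Fix $\alpha\in\Delta$. From now on, $S=MU$ is the maximal standard parabolic subgroup with $\Delta^S=\Delta\smallsetminus\{\alpha\}$.

Suppose that $H\in\mathfrak a_0$ satisfies $\varpi_\alpha(H)=0$. Then $H\equiv\sum_{\beta\ne\alpha}\varpi_\beta(H)\beta^\vee$ modulo $\mathfrak a_G$, and therefore
$$\varpi^M_\beta(H)=\varpi_\beta(H)\quad(\beta\ne\alpha),\qquad \alpha(H)=\sum_{\beta\neq\alpha}\varpi^M_\beta(H)\,\alpha(\beta^\vee).\tag{1}$$

For a family $\psi$, put
$$\psi^{S,T}(x)=\sum_{P\subset S}\epsilon^M_{P\cap M}\sum_{\eta\in P(F)\backslash S(F)}\hat\tau^M_{P\cap M}(\mathbf H(\eta x)-T)\,\psi_P(\eta x).$$
Given $T$, also put
$$s(x)=\varpi_\alpha(\mathbf H(x)-T),\qquad T_x=T+s(x)\alpha^\vee .$$
Both are left invariant under $S(F)$, and $\varpi_\alpha(\mathbf H(x)-T_x)=0$.

**Lemma 2.3.1.** *For all $T\in\mathfrak a_0$ and $t\ge0$,*
$$\psi^{T+t\alpha^\vee}(x)-\psi^T(x)=\sum_{\substack{\xi\in S(F)\backslash G(F)\\0<s(\xi x)\le t}}\psi^{S,T_{\xi x}}(\xi x).$$

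*Proof.* Among the numbers $\varpi_\beta(T)$, only $\varpi_\alpha(T)$ changes. So the terms with $P\not\subset S$ cancel. For $P\subset S$ and $y\in G(\mathbb A)$, the difference
$$\hat\tau_P(\mathbf H(y)-T)-\hat\tau_P(\mathbf H(y)-T-t\alpha^\vee)$$
is the characteristic function of the conditions
$$0<s(y)\le t,\qquad \varpi_\beta(\mathbf H(y)-T_y)>0\quad(\beta\in\Delta^S\smallsetminus\Delta^P).$$
By (1), the second condition says that $\hat\tau^M_{P\cap M}(\mathbf H(y)-T_y)=1$. Now use $-\epsilon_P=\epsilon^M_{P\cap M}$, and sum first over $P(F)\backslash S(F)$. All sums are finite by (R2). ∎

### 2.4. Descent to $M$

Let $\delta$ be the modulus character of $S(\mathbb A)$. For $\kappa\in K$ and $m\in M(\mathbb A)$, put
$$f_\kappa(m)=\int_{U(\mathbb A)}f(\kappa^{-1}mu\kappa)\,du .$$
As $\kappa$ varies, $f_\kappa$ runs through a *finite* subset of $C_c^\infty(M(\mathbb A))$.

Let $x=um\kappa$ with $u\in U(\mathbb A)$, and let $P\subset S$. Write $U_P=U_{P\cap M}U$, conjugate the $U$-variable by $m$, and use 2.2 (1). This gives
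$$k_{P,\phi}(f;x)=\delta(m)\,k^M_{P\cap M,\phi_S}(f_\kappa;m).\tag{1}$$
Hence
$$k_\phi^{S,T}(f;x)=\delta(m)\,k^{M,T}_{\phi_S}(f_\kappa;m),\qquad \mathbf 1^{S,T}(x)=F^M(m,T).\tag{2}$$
The second equality holds when $d^M(T)\ge c_M$.

Fix $Z\in\mathcal A_G$, and write $Y_G$ for the projection of $Y\in\mathcal A_M$ to $\mathfrak a_G$. Put
$$\mathcal W(T,t)=\{Y\in\mathcal A_M:\ Y_G=Z,\ 0<\varpi_\alpha(Y-T)\le t\},\qquad T_Y=T+\varpi_\alpha(Y-T)\alpha^\vee .$$
The set $\mathcal W(T,t)$ consists of the lattice points on a segment. For $t\le1$, its cardinality is bounded independently of $T$. If $x=um\kappa$ and $\mathbf H_M(m)=Y$, then $T_x=T_Y$.

Let $\Phi$ be a function on $S(F)\backslash G(\mathbb A)$. Unfolding and the Iwasawa decomposition give
$$\int_{\mathbf X_G(Z)}\sum_{\substack{\xi\in S(F)\backslash G(F)\\0<s(\xi x)\le t}}\Phi(\xi x)\,dx=\sum_{Y\in\mathcal W(T,t)}\int_K\int_{\mathbf X_M(Y)}\int_{U(F)\backslash U(\mathbb A)}\frac{\Phi(um\kappa)}{\delta(m)}\,du\,dm\,d\kappa ,\tag{3}$$
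provided that $\Phi\ge0$ or that the right side converges absolutely.

## 3. Decomposition along the unipotent orbits

### 3.1. Statement of the results

For $d(T)\ge c_G$, put
$$E^T_\phi(f;x)=k^T_\phi(f;x)-F^G(x,T)\,k_{G,\phi}(f;x).$$
Let $Q^\vee$ be the group generated by the simple coroots. Constants implied by $\ll$ and $O(\cdot)$ may depend on $G$, $f$ and $\phi$, but not on $T$.

**Theorem 3.1.1.** *Let $f\in C_c^\infty(G(\mathbb A))$ and let $\phi$ be a class function.*

*(a) There is $c_0$ such that $\|E^T_\phi\|_G\ll(1+\|T\|)^{r-1}q^{-d(T)}$ whenever $d(T)\ge c_0$.*

*(b) For all $T\in\mathfrak a_0$, we have $\|k^T_\phi\|_G\ll(1+\|T\|)^r$.*

*(c) Put $J_Z(f,\phi;T)=\int_{\mathbf X_G(Z)}k^T_\phi(f;x)\,dx$. There is an integer $N_G\ge1$, depending only on $G$, such that for all $Z$ and $T$ the function $\nu\mapsto J_Z(f,\phi;T+\nu)$ on $N_GQ^\vee$ is a polynomial of degree at most $r$.*

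*Proof of 1.2.1, given 3.1.1.* Take for $\phi$ the characteristic functions of the finitely many orbits. Then (b) gives (i), and (a) gives (iii) with $\varepsilon'=\varepsilon/2$.

The function $J_Z$ depends only on $T$ modulo $\mathfrak a_G$. By (c), its restriction to a lattice of $\mathfrak a_{0,\mathbb Q}$ is polynomial on each coset of a sublattice of finite index. Expand the characteristic functions of these cosets in characters, and sum over $Z\in\mathcal A_G/\mathcal B_G$. This gives (ii). ∎

**Remark 3.1.2.** Suppose that $f$ ranges over the functions supported in a fixed compact set and bi-invariant under a fixed compact open subgroup. Expand $f$ in the finitely many characteristic functions of double cosets. By linearity, $c_0$ can be chosen uniformly and the implied constants are $O(\sup|f|)$. This is the uniformity stated in [Le, 5.3.3].

A Hesselink stratum is a union of orbits, so the corresponding statement for strata [Le, 1.7.2] is also a case of 3.1.1.

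### 3.2. Three elementary lemmas

The first two lemmas are well known.

**Lemma 3.2.1.** *We have $\mathfrak U_F\cap S(F)=\mathfrak U_F^M\,U(F)$.*

*Proof.* If $\mu$ lies in the unipotent radical of an $F$-parabolic subgroup $Q$ of $M$, then $\mu U$ lies in that of $QU$.

Conversely, let $\gamma\in S(F)$ lie in the unipotent radical of an $F$-parabolic subgroup $Q$ of $G$. The group $Q\cap S$ contains a maximal split torus of $G$ [B, 20.7]. So some $F$-cocharacter with values in $S$ contracts $\gamma$ to $1$. Its projection to $M$ contracts the projection of $\gamma$ to $1$. That projection therefore lies in $\mathfrak U^M_F$. ∎

**Lemma 3.2.2.** *Let $U'$ be the unipotent radical of an $F$-parabolic subgroup containing $M_0$. Let $\theta_1,\dots,\theta_\ell$ be the roots of $A_0$ in $U'$, with multiplicity. There is an $F$-isomorphism of varieties $j:\mathbb G_a^\ell\to U'$ such that $j(0)=1$ and*
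$$a\,j(X)\,a^{-1}=j(\theta_1(a)X_1,\dots,\theta_\ell(a)X_\ell)\qquad(a\in A_0).$$
*It carries the measure $dX$ on $\mathbb A^\ell$ to $du$.*

*Proof.* Let $\mathfrak m\subset F[U']$ be the ideal of the identity. Lift an $A_0$-eigenbasis of $\mathfrak m/\mathfrak m^2$ to eigenfunctions $X_1,\dots,X_\ell\in\mathfrak m$. A cocharacter of $A_0$ that contracts $U'$ grades $F[U']$ by $\mathbb N$, with positive part $\mathfrak m$. So the $X_i$ generate $F[U']$. They are algebraically independent because $\dim U'=\ell$.

An invariant volume form on $U'$ vanishes nowhere, so it is an $F^\times$-multiple of $dX_1\wedge\dots\wedge dX_\ell$. The Tamagawa measures therefore agree. ∎

From now on, $j$, $\ell$ and $\theta_i$ refer to $U'=U$.

**Lemma 3.2.3.** *There is an integer $D$ with the following property. For every $\mu\in\mathfrak U^M$ there is a nonzero polynomial $R_\mu\in\overline F[X_1,\dots,X_\ell]$, of degree at most $D$, such that*
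$$R_\mu(X)\ne0\ \Longrightarrow\ \phi(\mu j(X))=\phi_S(\mu).$$

*Proof.* For each unipotent orbit $\mathcal O$, choose finitely many regular functions $R$ on $G_{\overline F}$ whose common zero set is $\overline{\mathcal O}\smallsetminus\mathcal O$. Let $D$ bound the degree in $X$ of the finitely many functions $R(mj(X))\in\overline F[M][X]$.

Take $\mathcal O=\mathrm{Ind}_S(\mu)$. The coset $\mu U$ meets $\mathcal O$, so one of the functions $R$ attached to $\mathcal O$ does not vanish identically on it. Since $\mu U\subset\overline{\mathcal O}$, every point of $\mu U$ where $R\neq0$ lies in $\mathcal O$. Put $R_\mu(X)=R(\mu j(X))$. ∎

### 3.3. Bounding a rational sum

**Proposition 3.3.1.** *Let $c>0$. There are $c',C>0$ such that*
$$|k_{G,\phi}(f;x)-k_{S,\phi}(f;x)|\le C\,q^{-\alpha(\mathbf H(x))}\,k_{S,1}(|f|;x)$$
*whenever $\alpha(\mathbf H(x))\ge c'$ and $\beta(\mathbf H(x))\ge-c$ for all $\beta\in\Delta$.*

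*Proof.* Let $z$ be an idele equal to the inverse of a uniformiser at one place and to $1$ elsewhere. Put $\mathfrak o=\prod_v\mathfrak o_v$. Thus $|z|>1$ and $z\mathfrak o\supset\mathfrak o$.

*Step 1: reduction to the torus.* Both sides are left invariant under $P_0(F)$. By (R1) and the compactness of $\mathbb A^\times/F^\times z^{\mathbb Z}$, we may assume that $x=u\,\lambda(z)\,y$. Here $\lambda$ is a cocharacter of $A_0$, while $u\in U_0(\mathbb A)$ and $y\in G(\mathbb A)$ lie in fixed compact sets.

By hypothesis, the integers $\langle\beta,\lambda\rangle$ are bounded below. After adding a fixed cocharacter to $\lambda$ and changing $y$, we may assume that $\lambda$ is dominant. Put $a=\lambda(z)$. By 3.2.2 for $U_0$, the element $a^{-1}ua$ stays in a fixed compact set.

Thus $x=ay'$ with $y'$ in a fixed compact set, and $\mathbf H(x)-\mathbf H(a)$ is bounded. The functions $g\mapsto f(y'^{-1}gy')$ form a finite set. So it suffices to treat $x=a$.

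Put $n=\langle\alpha,\lambda\rangle$, so that $q^{\alpha(\mathbf H(a))}=|z|^n$. Since $\lambda$ is dominant,
$$\langle\theta,\lambda\rangle\ge n\quad\text{for every nonempty sum $\theta$ of roots of $A_0$ in $U$.}\tag{1}$$

*Step 2: for large $n$, only $S(F)$ contributes to $k_{G,\phi}(a)$.* By Chevalley's theorem [B, 5.1], $S$ is the stabiliser of a line $Fe$ in an $F$-representation of $G$. We may assume that $Ge$ spans the representation.

Let $\omega$ be the $A_0$-weight of $e$, and let $U^-$ be the radical opposite to $U$. Since $U^-S$ is dense in $G$, the set $U^-e$ also spans. By 3.2.2 for $U^-$, we can complete $e$ to an $F$-basis by vectors of weights $\omega-\theta$, with $\theta$ as in (1).

Let $\gamma\in G(F)\smallsetminus S(F)$. Then $\gamma e$ has a coordinate $b\in F^\times$ on one of these vectors. The same coordinate of $a^{-1}\gamma ae$ is the idele $\theta(a)b$, whose norm is at least $|z|^n$. The ideles in a compact subset of $\mathbb A$ have bounded norm. Hence $f(a^{-1}\gamma a)=0$ once $n$ exceeds a bound depending only on $f$.

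Put $h_\mu(X)=f(a^{-1}\mu j(X)a)$. By 3.2.1 and 3.2.2, for large $n$,
$$k_{G,\phi}(a)-k_{S,\phi}(a)=\sum_{\mu\in\mathfrak U^M_F}\Big(\sum_{X\in F^\ell}\phi(\mu j(X))\,h_\mu(X)-\phi_S(\mu)\int_{\mathbb A^\ell}h_\mu(X)\,dX\Big).\tag{2}$$

*Step 3: comparison of the sum with the integral.* The function $(m,X)\mapsto f(mj(X))$ on $M(\mathbb A)\times\mathbb A^\ell$ is locally constant with compact support. So there is a compact open $\mathfrak o$-submodule $B\subset\mathbb A$ such that it is invariant under translation of $X$ by $B^\ell$. We have
$$h_\mu(X)=f\big(a^{-1}\mu a\cdot j(\theta_1(a)^{-1}X_1,\dots,\theta_\ell(a)^{-1}X_\ell)\big).$$
By (1), every $h_\mu$ is therefore constant on the cosets of $(z^nB)^\ell$.

By Riemann–Roch, $\mathbb A=F+z^nB$ for large $n$. The finite group $\Gamma=F\cap z^nB$ then has order
$$|\Gamma|=\mathrm{vol}(z^nB)=|z|^n\,\mathrm{vol}(B).$$
Each coset of $(z^nB)^\ell$ in $\mathbb A^\ell$ has volume $|\Gamma|^\ell$ and meets $F^\ell$ in a translate of $\Gamma^\ell$. So its volume equals its number of rational points.

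A nonzero polynomial of degree at most $D$ has at most $D|\Gamma|^{\ell-1}$ zeros on a product of $\ell$ sets of cardinality $|\Gamma|$ (the Schwartz–Zippel lemma [Sc]). By 3.2.3, we thus have $\phi(\mu j(X))=\phi_S(\mu)$ for all but a proportion $D/|\Gamma|$ of the rational points of each coset.

It follows that the term of (2) indexed by $\mu$ is at most
$$\frac{2D\max|\phi|}{|z|^n\,\mathrm{vol}(B)}\int_{\mathbb A^\ell}|h_\mu(X)|\,dX$$
in absolute value. The sum of these integrals over $\mu$ is $k_{S,1}(|f|;a)$. ∎

### 3.4. Estimate of one increment

We prove 3.1.1 by induction on $r$, for all $G$, $f$ and $\phi$. If $r=0$, then $\overline{\mathbf X}_G$ is compact, $k^T_\phi=k_{G,\phi}$ and $E^T_\phi=0$, so the theorem holds. Suppose now that $r\ge1$ and that the theorem holds in rank $r-1$. In particular it holds for $M$.

**Proposition 3.4.1.** *For $\alpha\in\Delta$ and $d(T)$ large enough,*
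$$\|E_\phi^{T+\alpha^\vee}-E_\phi^T\|_G\ll(1+\|T\|)^{r-1}q^{-d(T)}.$$

*Proof.* Apply 2.3.1 to the families $(k_{P,\phi})$ and $\mathbf 1$. Since $k_{G,\phi}$ is left invariant under $G(F)$,
$$E_\phi^{T+\alpha^\vee}(x)-E_\phi^T(x)=\sum_{\substack{\xi\in S(F)\backslash G(F)\\0<s(\xi x)\le1}}\Phi(\xi x),\qquad\Phi(x)=k_\phi^{S,T_x}(x)-\mathbf 1^{S,T_x}(x)\,k_{G,\phi}(x).$$

Let $x=um\kappa$ with $Y=\mathbf H_M(m)\in\mathcal W(T,1)$. The point $T_Y$ lies between $T$ and $T+\alpha^\vee$, so $d^M(T_Y)\ge d(T)-O(1)$. By 2.4 (1) and (2),
$$\Phi(x)=\delta(m)\,E^{M,T_Y}_{\phi_S}(f_\kappa;m)+F^M(m,T_Y)\big(k_{S,\phi}(x)-k_{G,\phi}(x)\big).\tag{1}$$

Suppose that $F^M(m,T_Y)=1$. Multiplying $x$ on the left by an element of $M(F)$ changes neither the terms of (1) nor $k_{S,1}(|f|;x)$. By (R3) for $M$, we may therefore assume that
$$\beta(\mathbf H(x))\ge-c_M,\qquad\varpi_\beta^M(\mathbf H(x)-T_Y)\le0\qquad(\beta\neq\alpha).$$
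We have $\varpi_\alpha(\mathbf H(x)-T_Y)=0$, and $\alpha(\beta^\vee)\le0$ for $\beta\ne\alpha$. So 2.3 (1) gives
$$\alpha(\mathbf H(x))\ge\alpha(T_Y)\ge\alpha(T)\ge d(T).$$
Thus 3.3.1 applies to $x$ when $d(T)$ is large. Using 2.4 (1) for $|f|$, we obtain in all cases
$$\frac{|\Phi(um\kappa)|}{\delta(m)}\le\big|E^{M,T_Y}_{\phi_S}(f_\kappa;m)\big|+C\,q^{-d(T)}\,F^M(m,T_Y)\,k^M_{M,1}(|f|_\kappa;m).\tag{2}$$

By (a) for $M$, the first term has integral $\ll(1+\|T\|)^{r-2}q^{-d(T)}$ over $\overline{\mathbf X}_M$. For the second term, write
$$F^M(\cdot,T_Y)\,k^M_{M,1}=k_1^{M,T_Y}-E_1^{M,T_Y}.$$
By (a) and (b) for $M$, this function has integral $\ll(1+\|T\|)^{r-1}$.

These bounds, and the regularity they require of $T$, are uniform in $\kappa$, because only finitely many functions $f_\kappa$ and $|f|_\kappa$ occur. Apply 2.4 (3) to $|\Phi|$, and sum over the boundedly many $Y$ and over $Z\in\mathcal A_G/\mathcal B_G$. ∎

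### 3.5. Proof of 3.1.1 (a)

Consider the vector of $Q^\vee\otimes\mathbb Q$ on which every simple root takes the value $1$. It is a combination of the simple coroots with positive rational coefficients. Clearing denominators, we obtain simple roots $\alpha_1,\dots,\alpha_L$, with repetitions, such that
$$\rho=\alpha_1^\vee+\dots+\alpha_L^\vee$$
satisfies $d(\rho)\ge1$ and $\varpi_\beta(\rho)>0$ for all $\beta$.

Extend the sequence $(\alpha_i)$ periodically, and put $T_0=T$ and $T_i=T_{i-1}+\alpha_i^\vee$. Then $T_i=T+(i/L)\rho+O(1)$. In particular,
$$d(T_i)\ge d(T)+i/L-O(1).$$
So (R4) and 3.4.1 apply to every $T_i$ once $d(T)$ is large.

Fix $x$. For $P\ne G$ and each $\xi$, the number $\hat\tau_P(\mathbf H(\xi x)-T_i)$ is non-increasing in $i$ and is eventually zero. By (R2), only finitely many of these numbers are nonzero at $i=0$. Hence, for large $i$,
$$k_\phi^{T_i}(x)=k_{G,\phi}(x)\quad\text{and}\quad F^G(x,T_i)=1,$$
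so that $E^{T_i}_\phi(x)=0$. Consequently
$$E^T_\phi=\sum_{i\ge0}\big(E_\phi^{T_i}-E_\phi^{T_{i+1}}\big)$$
pointwise. By monotone convergence and 3.4.1,
$$\|E^T_\phi\|_G\ll\sum_{i\ge0}(1+\|T\|+i)^{r-1}q^{-d(T)-i/L}\ll(1+\|T\|)^{r-1}q^{-d(T)}.\qquad∎$$

**Remark 3.5.1.** For $\phi=1$, every term of 3.3 (2) vanishes. By induction, 3.4 (1) then gives $\Phi=0$, so $E^T_1$ is identically zero when $d(T)$ is large. This recovers the exact formula [Le, 4.2.2] for the whole unipotent contribution.

### 3.6. Proof of 3.1.1 (b) and (c)

Fix a point $T_*$ at which (a) holds. The function $k_\phi^{T_*}$ is integrable, by (a) and the compactness in (R3).

Let $T\in\mathfrak a_0$ be arbitrary and let $0\le t\le1$. Lemma 2.3.1, formulas 2.4 (2) and (3), and (b) for $M$ give
$$\int_{\mathbf X_G(Z)}\big|k_\phi^{T+t\alpha^\vee}-k_\phi^T\big|\le\sum_{Y\in\mathcal W(T,t)}\int_K\big\|k^{M,T_Y}_{\phi_S}(f_\kappa)\big\|_M\,d\kappa\ll(1+\|T\|)^{r-1}.$$
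Modulo $\mathfrak a_G$, we can join $T_*$ to $T$ by $O(1+\|T\|)$ steps $\pm t\alpha^\vee$ of this kind, within a ball of radius $O(1+\|T\|)$. This proves (b).

The same computation without absolute values gives, for every $t\ge0$,
$$J_Z(f,\phi;T+t\alpha^\vee)-J_Z(f,\phi;T)=\sum_{Y\in\mathcal W(T,t)}\int_KJ^M_Y(f_\kappa,\phi_S;T_Y)\,d\kappa.\tag{1}$$

Let $Q_M^\vee$ be the group generated by the simple coroots of $M$. Then $N_MQ_M^\vee\oplus\mathcal B_M$ is a lattice of $\mathfrak a_{0,\mathbb Q}$. Choose $N=N_G$ so that this lattice contains $NQ^\vee$, for each of the $r$ subgroups $M$.

Let $\nu\in NQ^\vee$, and write $\nu=\nu^M+\nu_M$ with $\nu^M\in N_MQ_M^\vee$ and $\nu_M\in\mathcal B_M$. We have $(\nu_M)_G=0$ and $\varpi_\alpha(\nu_M)=\varpi_\alpha(\nu)$. Therefore
$$\mathcal W(T+\nu,t)=\mathcal W(T,t)+\nu_M,\qquad(T+\nu)_{Y+\nu_M}=T_Y+\nu .$$

The integral $J^M_Y$ depends only on $Y$ modulo $\mathcal B_M$ and on its truncation parameter modulo $\mathfrak a_M$. So (1), taken at $T+\nu$ with $t=N$, becomes
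$$J_Z(f,\phi;T+\nu+N\alpha^\vee)-J_Z(f,\phi;T+\nu)=\sum_{Y\in\mathcal W(T,N)}\int_KJ^M_Y(f_\kappa,\phi_S;T_Y+\nu^M)\,d\kappa .$$
By (c) for $M$, the right side is a polynomial in $\nu$ of degree at most $r-1$.

This holds for every $\alpha\in\Delta$. A function on $NQ^\vee\simeq\mathbb Z^r$ whose $r$ first differences are such polynomials is a polynomial of degree at most $r$. This proves (c) and completes the induction. Theorems 3.1.1 and 1.2.1 follow. ∎
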